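\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\id}{\mathsf{id}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}

\begin{document}

\title[Convolution Algebras and Kleene Stars]{Convolution Algebras: Kleene Stars without Completeness or M\"obius Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Functions from a relational monoid into a unital quantale form a unital quantale under convolution. We determine exactly how much completeness this lifting needs. The functions from a ternary frame $X$ into a dioid $K$ form a Kleene algebra if and only if $X$ is a relational monoid, $K$ is a Kleene algebra, and $K$ has distributive suprema of the sizes that occur in convolutions. The M\"obius condition imposed in the best previous result is therefore unnecessary. For Conway semirings we remove it for all partial monoids, and hence for all categories. For relational monoids it cannot simply be dropped: there are a seven-element relational monoid and an idempotent Conway semiring whose convolution algebra has no Conway star at all.
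\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Weighted languages, matrices, incidence algebras and the assertions of interval and separation logics are all multiplied in the same way. Given a ternary relation $R$ on a set $X$ and functions $f,g$ from $X$ into an algebra of weights, their convolution is
\begin{equation}\label{eq:conv}
(f\ast g)(x)=\sum_{y,z\in X}^{R\,x\,y\,z} f(y)\cdot g(z),
\end{equation}
where the sum is a supremum if addition is idempotent. The main theorem of Dongol, Hayes and Struth states that $Q^X$ is a (unital) quantale whenever $Q$ is a (unital) quantale and $X$ a relational semigroup (monoid) \cite[Theorem~4.8]{DHS21}. Completeness of $Q$ serves two purposes there. It makes the sums \eqref{eq:conv} exist, and it supplies the iteration $f^*=\bigsqcup_n f^n$ that is needed for loops and for the chop-star of interval temporal logic. Yet many algebras of weights, the regular languages among them, are Kleene algebras without being complete. If each $x$ splits in only finitely many ways, so that $X$ is \emph{finitely decomposable}, then the first purpose disappears \cite[Corollary~4.10]{DHS21}. The second does not, since the supremum of all powers is infinite even for finite $X$.

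Stars on convolution algebras with incomplete weights have so far required further assumptions on $X$. Cranch, Doherty and Struth use a grading \cite{CDS21}. The strongest result known to us is due to Cranch, Struth and Wagemaker \cite{CSW25}. They extend Kuich and Salomaa's recursive star for power series \cite{KS86} and lift Kleene algebras, star-continuous Kleene algebras and Conway semirings over \emph{M\"obius} relational monoids. In these, every element has only finitely many factorisations into non-units, of all lengths together. This excludes every idempotent and every invertible element other than the units, and thus every finite monoid with more than one element. As they point out, it also excludes the pair groupoids, for which the star of matrices is obtained by a separate construction \cite{Con71,Koz94}.

The main contribution of this article is a lifting theorem whose hypotheses are necessary and sufficient (Theorem~\ref{thm:main}). For a non-empty set $X$ with any ternary relation and any non-trivial dioid $K$, the convolution algebra $K^X$ exists and is a Kleene algebra precisely when $X$ is a relational monoid, $K$ is a Kleene algebra, and $K$ has distributive suprema of the sizes that occur in \eqref{eq:conv}. Star-continuity and every degree of completeness are inherited. So the star needs no completeness beyond that needed for the product. The theorem contains the lifting of unital quantales in \cite{DHS21} and the liftings of Kleene algebras in \cite{CSW25}. It is proved by representing convolution algebras by matrices (Sections~\ref{sec:matrices} and~\ref{sec:ka}).

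The second part of the article asks whether finite decomposability also suffices for Conway semirings, whose star satisfies two identities but no induction law. The matrix representation then fails to preserve the star. We show that it does preserve it for partial monoids with aperiodic stabilisers (Section~\ref{sec:aperiodic}). Descending from a Rhodes expansion, we obtain a lifting over every finitely decomposable partial monoid (Theorem~\ref{thm:conway}), and over a class of relational monoids that also contains the M\"obius ones (Corollary~\ref{cor:mixed}). For relational monoids in general the answer is negative, whichever star one tries on the convolution algebra (Theorem~\ref{thm:counter}).

\section{Relational Monoids and Algebras of Weights}\label{sec:prelim}

This section collects the structures on the two sides of the lifting. For $R\subseteq X\times X\times X$ we write
\[
y\odot z=\{x\mid R\,x\,y\,z\}\qquad\text{and}\qquad D(x)=\{(y,z)\mid x\in y\odot z\},
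\]
and we extend $\odot$ to subsets of $X$ by taking unions.

\begin{defi}[\cite{DHS21}]
The structure $(X,R)$ is a \emph{relational semigroup} if $(x\odot y)\odot z=x\odot(y\odot z)$ for all $x,y,z$. It is a \emph{relational monoid} if, in addition, there is a set $\xi\subseteq X$ of \emph{units} with $\xi\odot x=\{x\}=x\odot\xi$ for all $x$. It is \emph{finitely decomposable} if every $D(x)$ is finite. A \emph{partial monoid} is a relational monoid in which each $y\odot z$ has at most one element. This element is written $yz$ if it exists.
\end{defi}

Relational monoids are called catoids in \cite{CSW25}, and finite decomposability is called finite $2$-decomposability there. Every small category is a partial monoid. Each $x$ has a unique \emph{left unit} $e\in\xi$ with $x\in e\odot x$. Indeed, if $e'$ is another one, then $x\in(e\odot e')\odot x$, so $e\odot e'$ has an element, which equals both $e$ and $e'$. Likewise $x$ has a unique \emph{right unit}.

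We call $F\subseteq X$ \emph{closed} if $D(x)\subseteq F\times F$ for all $x\in F$. Unions of closed sets are closed.

\begin{lem}\label{lem:closed}
Each element of a finitely decomposable relational monoid lies in a finite closed set.
\end{lem}
\begin{proof}
The set $F=\{y\mid \exists u,v.\ x\in (u\odot y)\odot v\}$ contains $x$, and it is finite by two applications of finite decomposability. If $x\in u\odot y\odot v$ and $y\in y'\odot y''$, then $x\in u\odot y'\odot(y''\odot v)=(u\odot y')\odot y''\odot v$. Hence $y',y''\in F$.
\end{proof}

Semirings have a unit $1$ and an absorbing zero $0$. A \emph{dioid} is a semiring with idempotent addition, ordered by $a\le b\Leftrightarrow a+b=b$. It is \emph{$\kappa$-complete}, for a cardinal $\kappa$, if all subsets of size at most $\kappa$ have suprema and multiplication preserves these in both arguments. Every dioid is $\kappa$-complete for finite $\kappa$. The unital quantales are the dioids that are $\kappa$-complete for all $\kappa$.

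\begin{defi}[\cite{Con71,BE93,Koz94}]\hfill
\begin{enumerate}
\item A \emph{Conway semiring} is a semiring with an operation $(-)^*$ such that
\[
(a+b)^*=(a^*b)^*a^*\qquad\text{and}\qquad (ab)^*=1+a(ba)^*b.
\]
\item A \emph{Kleene algebra} is a dioid with an operation $(-)^*$ such that $1+aa^*\le a^*$, $1+a^*a\le a^*$,
\[
b+ac\le c\Rightarrow a^*b\le c\qquad\text{and}\qquad b+ca\le c\Rightarrow ba^*\le c.
\]
It is \emph{star-continuous} if $ab^*c=\bigsqcup_n ab^nc$ for all $a,b,c$.
\end{enumerate}
\end{defi}

It is standard that every $\aleph_0$-complete dioid is a star-continuous Kleene algebra and that every Kleene algebra is a Conway semiring. The star of a Kleene algebra is determined by its dioid, and $ab=ba$ implies $a^*b=ba^*$ \cite{Koz94}. In Conway semirings, $0^*=1$, $a^*=1+aa^*=1+a^*a$ and $(ab)^*a=a(ba)^*$. Unfolding $(a^*b)^*$ on either side therefore gives
\begin{align}
(a+b)^*&=a^*+(a+b)^*ba^*,\label{eq:unfold1}\\
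(a+b)^*&=\textstyle\sum_{r\le k}(a^*b)^ra^*+(a^*b)^{k+1}(a+b)^*.\label{eq:unfold2}
\end{align}
By \eqref{eq:unfold1}, the star is monotone if addition is idempotent.

We rely on the following classical theorem. See \cite{Con71,BE93} or \cite[Theorems~3.5 and~3.8]{BEK07} for Conway semirings, and \cite{Koz92,Koz94} for Kleene algebras.

\begin{thm}\label{thm:matrix}
Let $S$ be a Conway semiring and $P$ a finite set. The matrix semiring $S^{P\times P}$ is a Conway semiring for a star whose entries are fixed terms in $+,\cdot,{}^*,0,1$ and the entries of its argument. This star is that of $S$ if $|P|=1$, and for every partition of $P$ into two blocks,
\begin{equation}\label{eq:block}
\begin{pmatrix}A&B\\0&C\end{pmatrix}^*=\begin{pmatrix}A^*&A^*BC^*\\0&C^*\end{pmatrix}.
\end{equation}
If $S$ is a (star-continuous) Kleene algebra, then so is $S^{P\times P}$ with this star.
\end{thm}

\section{Convolution Algebras as Matrix Algebras}\label{sec:matrices}

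In this section, $X$ is a finitely decomposable relational monoid. We equip $S^X$ with pointwise addition and convolution. We write $\delta_x$ and $\id$ for the indicator functions of $\{x\}$ and $\xi$, and $af$ for the function $x\mapsto a\cdot f(x)$.

If $S$ is a dioid or $X$ a partial monoid, then $S^X$ is a semiring with unit $\id$; compare \cite[Corollary~4.10]{DHS21}. Indeed, both bracketings of $(f\ast g\ast h)(x)$ sum $f(u)g(v)h(w)$ over the triples with $x\in u\odot v\odot w$. Repeated summands do not matter in the first case and do not occur in the second. Some such assumption is needed, as Example~\ref{ex:seven} will show. For the rest of this section, $S$ is a Conway semiring for which $S^X$ is a semiring.

We use the regular representation, as for group algebras. For $f\in S^X$ and a finite closed set $F$, define $M_F(f)\in S^{F\times F}$ by
\[
M_F(f)(u,x)=(\delta_u\ast f)(x)=\sum_{z}^{x\in u\odot z}f(z).
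\]
Regarding restrictions to $F$ as row vectors, closedness of $F$ yields
\begin{equation}\label{eq:row}
(g\ast f)|_F=g|_F\,M_F(f),\qquad\text{and in particular}\qquad f|_F=\id|_F\,M_F(f).
\end{equation}
Row $u$ of $M_F(f\ast g)$ is thus $(\delta_u\ast f\ast g)|_F=(\delta_u\ast f)|_F\,M_F(g)$. It follows that $M_F$ is a semiring morphism. The second identity in \eqref{eq:row} suggests a candidate for the star.

\begin{defi}\label{def:star}
For $f\in S^X$, the function $f^\star\in S^X$ is defined by
\[
f^\star|_F=\id|_F\,M_F(f)^*\qquad\text{for all finite closed sets }F.
\]
\end{defi}

To see that this is consistent, let $F\subseteq F'$ be finite and closed. Then $M_{F'}(f)(u,x)=0$ for $u\notin F$ and $x\in F$. By \eqref{eq:block}, the columns of $M_{F'}(f)^*$ indexed by $F$ are those of $M_F(f)^*$ padded with zeros. So $F$ and $F'$ give the same values on $F$, and any two finite closed sets can be compared through their union. By Lemma~\ref{lem:closed}, $f^\star$ is defined everywhere. Since $M_F(a\,\id)$ is the diagonal matrix $aI$, we have $(a\,\id)^\star=a^*\id$.

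\begin{lem}\label{lem:criterion}
Suppose that
\begin{equation}\label{eq:criterion}
M_F(f^\star)=M_F(f)^*\qquad\text{for all $f\in S^X$ and all finite closed sets $F$.}
\end{equation}
Then $(S^X,{}^\star)$ embeds into $\prod_F S^{F\times F}$ as a semiring with star. It is therefore a Conway semiring, and a (star-continuous) Kleene algebra if $S$ is one.
\end{lem}
\begin{proof}
The morphism $f\mapsto(M_F(f))_F$ is injective by \eqref{eq:row} and Lemma~\ref{lem:closed}. Each of the three classes is defined by identities and implications between them, with countably many premises in the case of star-continuity. Each is thus closed under products and subalgebras, and Theorem~\ref{thm:matrix} applies.
\end{proof}

\section{Convolution Kleene Algebras}\label{sec:ka}

Associativity says that left multiplications commute with right multiplications. In a Kleene algebra this commutation passes to stars, and that is all we need for \eqref{eq:criterion}.

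\begin{prop}\label{prop:ka}
Let $X$ be a finitely decomposable relational monoid. If $K$ is a (star-continuous) Kleene algebra, then so is $(K^X,{}^\star)$.
\end{prop}
\begin{proof}
Fix $f\in K^X$, a finite closed set $F$ and $u\in F$. Put $M=M_F(f)$ and define the $0$-$1$ matrix $L$ by $L(v,x)=(\delta_u\ast\delta_v)(x)$. As $0$ and $1$ commute with all weights,
\[
(\delta_u\ast g)|_F=g|_F\,L\qquad\text{for all }g\in K^X.
\]
Row $v$ of $LM$ is $((\delta_u\ast\delta_v)\ast f)|_F$, and row $v$ of $ML$ is $(\delta_u\ast(\delta_v\ast f))|_F$. Hence $LM=ML$, and so $LM^*=M^*L$ in the Kleene algebra $K^{F\times F}$. Therefore
\[
(\delta_u\ast f^\star)|_F=\id|_F\,M^*L=\id|_F\,LM^*=\delta_u|_F\,M^*.
\]
The two ends are row $u$ of $M_F(f^\star)$ and row $u$ of $M^*$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

The next lemma is the lifting argument for quantales of \cite{DHS21}, with the sizes of suprema recorded.

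\begin{lem}\label{lem:kappa}
Let $X$ be a relational monoid and $K$ a dioid that is $|D(x)|$-complete for each $x\in X$. Then $K^X$ is a dioid with unit $\id$. It is $\kappa$-complete if $K$ is.
\end{lem}
\begin{proof}
All convolutions exist. Multiplication distributes over the suprema in them, so both bracketings of $(f\ast g\ast h)(x)$ are the least upper bound of $\{f(u)g(v)h(w)\mid x\in u\odot v\odot w\}$. The unit laws follow from $\xi\odot x=\{x\}=x\odot\xi$. If $K$ is $\kappa$-complete and $|J|\le\kappa$, then
\[
\Big(\big(\bigsqcup_{j\in J}f_j\big)\ast g\Big)(x)=\bigsqcup_{(y,z)\in D(x)}\ \bigsqcup_{j\in J}f_j(y)g(z)=\bigsqcup_{j\in J}(f_j\ast g)(x),
\]
and similarly in the second argument. For finite $J$ these are the remaining dioid axioms.
\end{proof}

We can now prove the main theorem. For quantales, the necessity of the relational monoid axioms is already known \cite{CDS21}.

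\begin{thm}\label{thm:main}
Let $X$ be a non-empty set with a ternary relation, and let $K$ be a dioid with $0\ne1$. The following are equivalent.
\begin{enumerate}
\item All suprema \eqref{eq:conv} exist, and $K^X$ with pointwise addition and convolution is a Kleene algebra for some unit and some star.
\item $X$ is a relational monoid, $K$ is a Kleene algebra, and $K$ is $|D(x)|$-complete for each $x\in X$.
\end{enumerate}
In this case the unit is $\id$, and $K^X$ is star-continuous, $\kappa$-complete or a unital quantale whenever $K$ is.
\end{thm}
\begin{proof}
Assume (b). By Lemma~\ref{lem:kappa}, $K^X$ is a dioid that inherits every degree of completeness from $K$. If all $D(x)$ are finite, then Proposition~\ref{prop:ka} applies. Otherwise $K$ is $\aleph_0$-complete, hence so is $K^X$, which is then a star-continuous Kleene algebra. This proves (a) and the final claims.

Assume (a). Indicator functions of subsets satisfy $\chi_A\ast\chi_B=\chi_{A\odot B}$. As $0\neq 1$, associativity of $\ast$ implies that of $\odot$. Let $\iota$ be the unit of $K^X$ and put $\xi=\{e\mid\iota(e)\ne0\}$. The identity
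\[
\delta_y(x)=(\iota\ast\delta_y)(x)=\bigsqcup\{\iota(e)\mid x\in e\odot y\}
\]
shows that $x\in\xi\odot y$ if and only if $x=y$. Dually, $y\odot\xi=\{y\}$. So $X$ is a relational monoid. It follows that
\begin{equation}\label{eq:scalar}
(a\,\id\ast f)(x)=a\cdot f(x)\qquad\text{and}\qquad(f\ast a\,\id)(x)=f(x)\cdot a,
\end{equation}
and in particular $\iota=\id$.

Fix $e\in\xi$ and put $a^*=(a\,\id)^*(e)$ for $a\in K$. Evaluating the unfold laws of $K^X$ at $e$ gives those of $K$, by \eqref{eq:scalar}. If $b+ac\le c$, then $b\,\id+a\,\id\ast c\,\id\le c\,\id$. Hence $(a\,\id)^*\ast b\,\id\le c\,\id$, and evaluation at $e$ gives $a^*b\le c$. The other induction law is dual. So $K$ is a Kleene algebra.

Finally, let $D(x)$ be infinite, and let $A\subseteq K$ be non-empty with $|A|\le|D(x)|$. One of the two projections of $D(x)$ to $X$ has size $|D(x)|$; by symmetry assume it is the first. Choose $f\in K^X$ that maps this projection onto $A$, and let $g$ be constantly $1$. Then $(f\ast g)(x)=\bigsqcup A$, so this supremum exists. Evaluating
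\[
a\,\id\ast(f\ast g)=(a\,\id\ast f)\ast g\qquad\text{and}\qquad(f\ast g)\ast a\,\id=f\ast(g\ast a\,\id)
\]
at $x$ shows that multiplication by $a$ on either side preserves it.
\end{proof}

\begin{exa}\hfill
\begin{enumerate}
\item Every Kleene algebra lifts over finite monoids, finite categories and atom structures of finite relation algebras. It also lifts over the finite subsets of any set under union, the category of surjections between the sets $\{1,\dots,n\}$, and the segments of any preorder whose intervals are finite. In general, none of these is M\"obius.
\item By uniqueness of the star, $f^\star$ is the recursive star of \cite{CSW25} if $X$ is M\"obius, and the matrix star if $X$ is a finite pair groupoid.
\item Let $X$ be the closed bounded intervals of $\nat$, $\mathbb{Q}$ or $\mathbb{R}$ under fusion. The dioids of weights that yield Kleene algebras are then exactly the Kleene algebras, the $\aleph_0$-complete dioids and the $2^{\aleph_0}$-complete dioids, respectively.\qed
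\end{enumerate}
\end{exa}

Relational semigroups, such as those of strict intervals, are covered by adjoining a unit $1$ to $X$. This adds two elements to each $D(x)$. Under the conditions on $K$ in (b), $K^X$ is then the ideal of functions vanishing at $1$ in the Kleene algebra $K^{X\cup\{1\}}$. It is therefore closed under the Kleene plus $f\ast f^*$.

\section{Conway Semirings and Aperiodicity}\label{sec:aperiodic}

The proof of Proposition~\ref{prop:ka} depends on the induction laws. We first show that \eqref{eq:criterion} can fail without them. The weights used are in the spirit of Conway's models for the independence of identities \cite{Con71}, and they are needed again in Section~\ref{sec:counter}.

Let $V$ be a finite set of variables. Consider the commutative monoid of monomials in $V$ with exponents in $\nat\cup\{\infty\}$. Its subsets form a dioid $\calA_V$ under union and elementwise product. We identify monomials with singletons. For $E\in\calA_V$, let $E^*$ be the submonoid generated by $E\cup\{t^\infty\mid t\in E\cap V\}$.

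\begin{lem}\label{lem:AV}
$\calA_V$ is a Conway semiring in which $1^*=1$.
\end{lem}
\begin{proof}
Clearly $1^*=1$. By commutativity, the second Conway identity reduces to $E^*=1+EE^*$, which holds because $t^\infty=t\cdot t^\infty$. Both sides of the first identity $(E+F)^*=(E^*F)^*E^*$ are submonoids. The right-hand side contains $E^*$ and $F^*$, and thus all generators of the left-hand side. The left-hand side contains $E^*$ and $E^*F$. It also contains $t^\infty$ for each variable $t\in E^*F$, because such a variable lies in $E$ or in $F$.
\end{proof}

\begin{exa}\label{ex:fail}
Let $X=\{1,g,o\}$ be the monoid with $g^2=1$ and absorbing element $o$. Let $S=\calA_{\{t\}}$ and $f=t\delta_g$. Then $M_X(f)^*(o,o)=t^*$ contains $t^\infty$, whereas $M_X(f^\star)(o,o)=(1+t)(t^2)^*$ does not.\qed
\end{exa}

Here an element of period two fixes $o$. The following definition rules this out.

\begin{defi}
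An element $x$ of a partial monoid is \emph{aperiodic} if $x^n$ and $x^{n+1}$ are defined and equal for some $n\ge1$. The partial monoid has \emph{aperiodic stabilisers} if $ux=u$ implies that $x$ is aperiodic.
\end{defi}

That the Conway identities suffice for reasoning about aperiodic automata is known from work of Krob \cite{Kro91} and of Bern\'atsky and \'Esik \cite{BE98}. We prove the version we need, by an induction modelled on Wilke's \cite{Wil99}. Partial maps are composed from left to right. We write $[\tau]$ for the $0$-$1$ matrix of a partial map $\tau$, so that $[\sigma][\tau]=[\sigma\tau]$.

\begin{lem}\label{lem:span}
Let $S$ be a Conway semiring. Let $N$ be a submonoid of the partial maps on a finite set $P$, all of whose elements are aperiodic. Then the subsemiring $\langle N\rangle=\{\sum_{\tau\in N}a_\tau[\tau]\mid a_\tau\in S\}$ of $S^{P\times P}$ is closed under star.
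\end{lem}
\begin{proof}
We use induction on $|P|$, the case $P=\emptyset$ being trivial. Within it, we use induction on the number of non-identity maps in an expression for $A\in\langle N\rangle$. If there are none, then $A=aI$ and $A^*=a^*I$.

Otherwise $A=A_0+a[\tau]$, where $\tau$ is not the identity and $A_0^*\in\langle N\rangle$ by the inner induction. Then $A^*=C^*A_0^*$ for $C=A_0^*\,a[\tau]$, so it suffices to show that $C^*\in\langle N\rangle$. An aperiodic permutation is the identity, so the image $P'$ of $\tau$ is a proper subset of $P$. The maps in the submonoid $N'=N\tau\cup\{1\}$ restrict to aperiodic partial maps on $P'$.

Let $E$ be the diagonal $0$-$1$ matrix of $P'$. As $C$ is a linear combination of matrices of maps in $N\tau$, we have $C=CE$ and $EC=\diag(C',0)$, where $C'$ is the same combination of their restrictions to $P'$. The outer induction gives $C'^*=\sum_{\sigma\in N'}c_\sigma[\sigma|_{P'}]$ for some $c_\sigma\in S$. Put $B=\sum_{\sigma\in N'}c_\sigma[\sigma]$. Then $(EC)^*E=\diag(C'^*,0)=EB$, and
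\[
C^*=(CE)^*=I+C(EC)^*E=I+CEB=I+CB\in\langle N\rangle.\qedhere
\]
\end{proof}

\begin{defi}
Let $Y$ and $X$ be finitely decomposable partial monoids. A \emph{cover} $\pi:Y\to X$ is a surjection with finite fibres such that
\begin{enumerate}
\item $yz$ is defined if and only if $\pi(y)\pi(z)$ is, and then $\pi(yz)=\pi(y)\pi(z)$;
\item $\pi$ restricts to a bijection between the units of $Y$ and those of $X$;
\item $y$ is aperiodic whenever $\pi(y)$ is.
\end{enumerate}
\end{defi}

For a cover, define $\pi_!:S^Y\to S^X$ by $(\pi_!f)(x)=\sum_{\pi(y)=x}f(y)$. This map is surjective, and it is a semiring morphism by (a) and (b).

\begin{prop}\label{prop:cover}
Let $S$ be a Conway semiring and $\pi:Y\to X$ a cover, where $X$ has aperiodic stabilisers. Then
\[
M_F(\pi_!(f^\star))=M_F(\pi_!f)^*
\]
for all $f\in S^Y$ and all finite closed $F\subseteq X$. In particular, $\pi_!(f^\star)=(\pi_!f)^\star$, and $S^X$ satisfies \eqref{eq:criterion}.
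\end{prop}
\begin{proof}
The set $G=\pi^{-1}(F)$ is finite and closed. Fix $u\in F$. Let $P$ be the set of $v\in Y$ for which $u\pi(v)$ is defined and lies in $F$; thus $P\subseteq G$. Define $h:P\to F$ by $h(v)=u\pi(v)$, and let $H$ be its $P\times F$ matrix. By associativity and closedness of $F$, for all $v,z\in Y$,
\[
vz\text{ is defined and in }P\quad\Leftrightarrow\quad v\in P,\text{ and }h(v)\pi(z)\text{ is defined and in }F.
\]
In that case $h(vz)=h(v)\pi(z)$. In particular, $M_G(f)(v,v')=0$ for $v\notin P$ and $v'\in P$. The only unit in $P$ is the unit $e$ above the right unit of $u$, and $h(e)=u$. Writing $A$ for the $P\times P$ block of $M_G(f)$, we conclude from \eqref{eq:block} that
\[
f^\star(v)=A^*(e,v)\qquad\text{for all }v\in P.
\]

Put $B=M_F(\pi_!f)$. We claim that $A^*H=HB^*$. For each pair $(q,z)\in F\times G$ such that $q\pi(z)$ is defined and in $F$, let $\tau_{q,z}$ be the following partial map on the disjoint union of $P$ and $F$. It sends $q$ to $q\pi(z)$, it sends each $v\in h^{-1}(q)$ to $vz$, and it is undefined elsewhere. Then
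\[
\diag(A,B)=\sum_{q,z}f(z)[\tau_{q,z}].
\]
The composite $\tau_{q,z}\tau_{q',z'}$ is $\tau_{q,zz'}$ if $q'=q\pi(z)$, and empty otherwise. So these maps form a monoid $N$ together with the identity and the empty map. If $q\pi(z)\ne q$, then $\tau_{q,z}^2$ is empty. If $q\pi(z)=q$, then $\pi(z)$ is aperiodic, hence so is $z$, and $\tau_{q,z}^n=\tau_{q,z^n}$ for all $n\ge 1$. Thus all elements of $N$ are aperiodic, and $\diag(A^*,B^*)\in\langle N\rangle$ by Lemma~\ref{lem:span}. The matrix of each element of $N$ has the form $\diag(A',B')$ with $A'H=HB'$. This property passes to linear combinations, which proves the claim.

For $x\in F$ we now obtain
\[
B^*(u,x)=(HB^*)(e,x)=(A^*H)(e,x)=\sum_{v}^{u\pi(v)=x}f^\star(v)=M_F(\pi_!(f^\star))(u,x).
\]
Multiplying this matrix identity by $\id|_F$ gives $\pi_!(f^\star)=(\pi_!f)^\star$. Taking $\pi$ to be the identity gives \eqref{eq:criterion}.
\end{proof}

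\section{Convolution Conway Semirings over Partial Monoids}\label{sec:conway}

Next we remove the assumption on stabilisers. For finite monoids, the cover in the following lemma is the Rhodes expansion, and its properties are well known \cite{Til76}. We check that they survive partiality.

\begin{lem}\label{lem:rhodes}
Every finitely decomposable partial monoid $X$ has a cover $\pi:Y\to X$ in which $Y$ has aperiodic stabilisers.
\end{lem}
\begin{proof}
Write $x\preceq y$ if $x=uy$ for some $u$, and $x\sim y$ if $x\preceq y\preceq x$. If $x\preceq y$ and $xz$ is defined, then so is $yz$, and $xz\preceq yz$. In particular, comparable elements have the same right unit. A \emph{chain} is a non-empty list $\alpha=(x_1,\dots,x_k)$ such that $x_1\preceq\dots\preceq x_k$ and $x_k$ is equivalent to its right unit. The chain $\red(\alpha)$ is obtained by deleting each entry that is equivalent to an earlier one. We write $\alpha y$ for the list $(x_1y,\dots,x_ky)$.

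Let $Y$ be the set of chains with $\red(\alpha)=\alpha$, and let $\pi(\alpha)$ be the first entry of $\alpha$. Whenever $\pi(\alpha)\pi(\beta)$ is defined, put
\[
\alpha\cdot\beta=\red(\alpha\,\pi(\beta),\beta),
\]
where the comma denotes concatenation. Then $\pi(\alpha\cdot\beta)=\pi(\alpha)\pi(\beta)$. Right multiplication preserves $\sim$, so reductions can be postponed. Both bracketings of $\alpha\cdot\beta\cdot\gamma$ therefore equal $\red(\alpha\,\pi(\beta)\pi(\gamma),\beta\,\pi(\gamma),\gamma)$. Hence $Y$ is a partial monoid whose units are the chains $(e)$ with $e\in\xi$.

The map $\pi$ is onto, since $\pi(\red(x,e))=x$ for the right unit $e$ of $x$. The entries of $\alpha\in Y$ are distinct members of any closed set containing $\pi(\alpha)$. So $\pi$ has finite fibres, and $Y$ is finitely decomposable. With $y=\pi(\beta)$ we have $\beta^{r+1}=\red(\beta y^r,\dots,\beta y,\beta)$. If $y^{n+1}=y^n$, then the first two blocks in this expression for $\beta^{n+2}$ coincide, and $\beta^{n+2}=\beta^{n+1}$. Thus $\pi$ is a cover.

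Finally, suppose that $\alpha\cdot\beta=\alpha=(x_1,\dots,x_k)$ and let $y=\pi(\beta)$. As $x_1y^r=x_1$ for all $r\ge1$, all powers of $y$ are defined and lie in a finite closed set. Choose $n\ge2$ with $y^n$ idempotent. From $\alpha=\alpha\cdot\beta^n$ we get $x_i\sim y^n$ for some $i$. Then $x_iy^n=x_i$ and $x_iy\sim y^{n+1}\sim y^n$.

Since $\alpha=\red(x_1y,\dots,x_ky,\beta)$, the entry $x_i$ is the first member of the latter list that is equivalent to $y^n$. Hence $x_i=x_jy$ for some $j\le i$. Write $x_j=ux_i$. Then
\[
x_i=ux_iy=u^nx_iy^n=u^nx_i=u^{n-1}x_j.
\]
So $x_i\sim x_j$, whence $j=i$ and $x_iy=x_i$. As $y^n\preceq x_i$, this implies $y^{n+1}=y^n$. Therefore $y$, and with it $\beta$, is aperiodic.
\end{proof}

\begin{thm}\label{thm:conway}
Let $X$ be a finitely decomposable partial monoid. If $S$ is a Conway semiring, then so is $S^X$, for a star that satisfies $(a\,\id)^*=a^*\id$. Moreover, $S^X$ satisfies every identity that holds in all the matrix Conway semirings $S^{n\times n}$.
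\end{thm}
\begin{proof}
Take $\pi:Y\to X$ as in Lemma~\ref{lem:rhodes}. By Proposition~\ref{prop:cover} and Lemma~\ref{lem:criterion}, $(S^Y,{}^\star)$ has all the properties claimed. It suffices to show that $\pi_!(f^\star)$ depends only on $\pi_!f$. For then $(\pi_!f)^*=\pi_!(f^\star)$ defines a star that makes $S^X$ a homomorphic image of $(S^Y,{}^\star)$.

Let $Z=\{(y,y')\in Y\times Y\mid\pi(y)=\pi(y')\}$. With componentwise multiplication and units $(e,e)$, this is a finitely decomposable partial monoid. Its projections $\rho,\rho':Z\to Y$ are covers. For condition (c), note that if one component of $(y,y')$ is aperiodic, then so is its image under $\pi$, and hence so is the other component. As $Y$ has aperiodic stabilisers, $\rho_!$ and $\rho'_!$ preserve ${}^\star$ by Proposition~\ref{prop:cover}.

Fix a function $\sigma:X\to Y$ with $\pi(\sigma(x))=x$ for all $x$. Given $f\in S^Y$, let $k(y,y')$ be $f(y)$ if $y'=\sigma(\pi(y))$, and $0$ otherwise. Then $\rho_!k=f$. The function $g=\rho'_!k$ takes the value $(\pi_!f)(x)$ at each $\sigma(x)$ and vanishes elsewhere, so it depends only on $\pi_!f$. Since $\pi\circ\rho=\pi\circ\rho'$,
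\[
\pi_!(f^\star)=\pi_!\rho_!(k^\star)=\pi_!\rho'_!(k^\star)=\pi_!(g^\star).\qedhere
\]
\end{proof}

This theorem and the M\"obius case have a common generalisation. It uses the following form of Bloom and \'Esik's extension theorem, which combines \cite[Proposition~5.2]{BEK07} with \cite[Theorem~4.1]{DEK13}. Let $T$ be a semiring in which every element is uniquely the sum of an element of a subsemiring $T_0$ and an element of an ideal $J$. Suppose that $g=fg+h$ has a unique solution $g$ for all $f\in J$ and $h\in T$. Then every Conway star on $T_0$ extends to a Conway star on $T$.

\begin{cor}\label{cor:mixed}
Let $X$ be a finitely decomposable relational monoid with a closed subset $W\supseteq\xi$ such that
\begin{enumerate}
\item $y\odot z\subseteq W$ and $|y\odot z|\le1$ for all $y,z\in W$;
\item $x\in x\odot z$ implies $z\in W$, for all $x,z\in X$.
\end{enumerate}
If $S$ is a Conway semiring and $S^X$ is a semiring, then $S^X$ is a Conway semiring.
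\end{cor}
\begin{proof}
The functions supported in $W$ form a subsemiring $T_0\cong S^W$, which is a Conway semiring by Theorem~\ref{thm:conway}. Those vanishing on $W$ form a complementary ideal $J$.

Let $f\in J$ and let $F$ be finite and closed. A non-zero entry of $M_F(f)^{|F|}$ would yield $u_0,\dots,u_{|F|}\in F$ and $z_i\notin W$ with $u_i\in u_{i-1}\odot z_i$. Then $u_i=u_j$ for some $i<j$, so $u_i\in u_i\odot z$ for some $z\in z_{i+1}\odot\dots\odot z_j$. Now $z\in W$ by (b), and $z_j\in W$ by closedness, a contradiction. Hence $f^k\ast h$ vanishes on $F$ for all $h$ and all $k\ge|F|$. The pointwise finite sum $\sum_kf^k\ast h$ is therefore the unique solution of $g=f\ast g+h$.
\end{proof}

For partial monoids, take $W=X$. For M\"obius relational monoids, take $W=\xi$: their units are indecomposable, and $x\in x\odot z$ forces $z$ to be a unit \cite[Section~3]{CSW25}. The product of the shuffle relational monoid on two letters with a non-trivial finite monoid satisfies the hypotheses, but belongs to neither class.

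\section{A Convolution Algebra without a Conway Star}\label{sec:counter}

In view of Proposition~\ref{prop:ka} and Theorem~\ref{thm:conway}, one might expect idempotent Conway semirings to lift over all finitely decomposable relational monoids. This section refutes that.

\begin{exa}\label{ex:seven}
Let $X_7=\{1,a_1,b_1,a_2,b_2,u,v\}$, with $1$ as the only unit. For $j=1,2$, let $\{a_j,b_j\}$ multiply as a group of order two with neutral element $b_j$. Put
\[
v\odot u=\{a_1,a_2\},
\]
and let every other product of two non-units be all of $X_7$. In particular, $1\in u\odot v$.

Associativity needs checking only for non-units $x,y,z$ that do not all lie in one of the two groups. If $x$ and $y$ lie in the same group, then $z$ lies outside it. Otherwise $x\odot y\supseteq\{a_1,a_2\}$, and $z$ lies outside one of the groups. In both cases $(x\odot y)\odot z=X_7$. Symmetrically, $x\odot(y\odot z)=X_7$. So $X_7$ is a relational monoid, and $S^{X_7}$ is a dioid for every dioid $S$.

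By contrast, convolution is not associative in $\nat^{X_7}$: the two bracketings of $\delta_{a_1}\ast\delta_{a_1}\ast\delta_u$ take the values $1$ and $4$ at the unit.\qed
\end{exa}

The obstruction is as follows. Since $1\in u\odot v$, the second Conway identity forces the star of $\delta_v\ast w\delta_u$ to contain an iteration of the weight $w$ with period one. But $v\odot u$ consists of elements of period two, and $\calA_V$ distinguishes these periods, as in Example~\ref{ex:fail}. To exclude every star, including those unrelated to the star on the weights, we need two lemmas. Note that $1^*=1$ implies $1+1=1$.

\begin{lem}\label{lem:term}
Let $\tau(z)$ be a regular expression in one letter that denotes an infinite language. There are $l\ge0$ and $m\ge1$ such that $a^l(a^n)^*\le\tau(a)$ for all multiples $n$ of $m$ and all elements $a$ of any Conway semiring with $1^*=1$.
\end{lem}
\begin{proof}
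A structural induction shows that $a^k\le\tau(a)$ whenever $z^k$ is in the language of an expression $\tau$. A second one yields $l$ and $m$ with $a^l(a^m)^*\le\tau(a)$, as follows. In a sum, one summand denotes an infinite language. In a product, one factor does and the other lies above some $a^k$, which commutes with $(a^m)^*$. If $\tau=\rho^*$, then $a^m\le\rho(a)$ for some $m\ge1$, and the star is monotone.

Finally, $b^{**}\le b^{**}b^*=(b+1)^*=(1+b)^*=b^*$. Hence $(b^k)^*\le b^{**}\le b^*$ for all $k$, and we apply this to $b=a^m$.
\end{proof}

Call $E\in\calA_V$ \emph{tame} if the following holds for each variable $t$ and each monomial $m$ not involving $t$: if $mt^\infty\in E$, then $mt^k\in E$ for all sufficiently large $k\in\nat$.

\begin{lem}\label{lem:tame}
The tame sets include $0$, $1$ and the variables. They are closed under arbitrary unions, products and star.
\end{lem}
\begin{proof}
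Only products and stars need an argument. Let $E,F$ be tame and $mt^\infty\in EF$. Up to symmetry, $m=m_1m_2$ with $m_1t^\infty\in E$ and $m_2t^l\in F$. By tameness of $F$ we may take $l$ finite. By tameness of $E$ we then have $mt^{k+l}\in EF$ for all large $k$. The set $E^*$ is the union of the powers of the tame set $E\cup\bigcup_{t\in E\cap V}\{t,t^2,\dots,t^\infty\}$.
\end{proof}

\begin{thm}\label{thm:counter}
There is a countable Conway semiring $S$ with $1^*=1$ such that no unary operation on the dioid $S^{X_7}$ satisfies the two Conway identities.
\end{thm}
\begin{proof}
In the variety of Conway semirings with $1^*=1$, let $S$ be presented by generators $s$, $p_{n,i}$, $q_{n,i}$ and $d_{n,j}$, for $n\ge2$, $i\in\nat$ and $j\in\{1,2\}$, subject to
\[
s=p_{n,i}+q_{n,i}\qquad\text{and}\qquad p_{n,i}^{\,n-1}q_{n,i}\le d_{n,j}.
\]
Suppose that $(-)^\dagger$ is a Conway star on $S^{X_7}$. We write convolution as juxtaposition and identify $c\in S$ with $c\,\id$. Every morphism $S\to S'$ extends pointwise to a semiring morphism $S^{X_7}\to S'^{X_7}$, which we denote by the same letter. No compatibility of these extensions with ${}^\dagger$ is assumed.

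Call a function from $X_7$ to matrices over $\calA_V$ \emph{ordinary} if no entry of any of its values contains a monomial with an infinite exponent. Sums and products of ordinary functions are ordinary, and so is every function below an ordinary one. We construct a function that both is and is not ordinary.

\smallskip\noindent\emph{Step 1: choosing $n$.}
Write the value $s^\dagger(1)\in S$ as a term in the generators. Replace $s$ and all generators $p$ by $z$, and all generators $q$ and $d$ by $0$. This yields a regular expression $\tau(z)$. The substitution respects the relations of $S$, so it defines a morphism from $S$ to the languages over $\{z\}$. Since $s^k\le s^\dagger(1)$ for all $k$, the language of $\tau$ is infinite. Take $l$ and $m$ from Lemma~\ref{lem:term}. Fix a multiple $n\ge2$ of $m$ that is not the first index of any generator in the chosen term.

Let $E_{r,r'}$ be the $n\times n$ matrix units and put
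\[
\Delta=\sum_{r<n}E_{r,r+1}\qquad\text{and}\qquad\Gamma=\Delta+tE_{n,1}.
\]
Then $\Delta^n=0$, $\Gamma^n=tI$ and $\Delta^kE_{n,1}=E_{n-k,1}$ for $k<n$. For each $i\in\nat$, define a morphism of Conway semirings $\theta_i:S\to\calA_{\{t\}}^{n\times n}$ by
\[
s\mapsto\Gamma,\qquad p_{n,i}\mapsto\Delta,\qquad q_{n,i}\mapsto tE_{n,1},\qquad d_{n,1},d_{n,2}\mapsto tE_{1,1},
\]
sending all other generators $p$ to $\Gamma$ and all other generators $q$ and $d$ to $0$. The relations are respected. By the choice of $n$,
\[
\theta_i(s^\dagger(1))=\tau(\Gamma)\ge\Gamma^l(\Gamma^n)^*=t^*\Gamma^l.
\]
Hence $\theta_i(s^\dagger)$ is not ordinary, for any $i$.

\smallskip\noindent\emph{Step 2: isolating one weight.}
Fix $i$ and abbreviate $p=p_{n,i}$, $q=q_{n,i}$ and $w=p^{n-1}q$. From $p^\dagger=\sum_{k<n}p^k+p^np^\dagger$ we see that $\theta_i(p^\dagger)=\sum_{k<n}\Delta^k$ is ordinary. Moreover, $p^\dagger q=w+y$, where
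\[
y=\sum_{k\le n-2}p^kq+p^np^\dagger q,\qquad\theta_i(w)=tE_{1,1},\qquad\theta_i(y)=\sum_{r\ge2}tE_{r,1}.
\]
Thus $\theta_i((w+y)y)=0$. Since $(w+y)^\dagger y=y+(w+y)^\dagger(w+y)y$, it follows that $\theta_i((w+y)^\dagger y)=\theta_i(y)$. The first Conway identity and \eqref{eq:unfold1} give
\[
s^\dagger=(w+y)^\dagger p^\dagger=\big(w^\dagger+(w+y)^\dagger yw^\dagger\big)p^\dagger,
\]
and therefore $\theta_i(s^\dagger)=(1+\theta_i(y))\,\theta_i(w^\dagger)\,\theta_i(p^\dagger)$. By Step 1, $\theta_i(w^\dagger)$ is not ordinary. As $w^\dagger=1+w^\dagger w$, neither is $\theta_i(w^\dagger w)$.

\smallskip\noindent\emph{Step 3: passing from $u\odot v$ to $v\odot u$.}
Let $g_j=d_{n,j}\delta_{a_j}$ and $f=g_1+g_2$. These functions do not depend on $i$. We have $f\ge\delta_v(w\delta_u)$ and $(w\delta_u)\delta_v\ge w$. Monotonicity and the second Conway identity give
\[
f^\dagger\ge\delta_v(w\delta_u\delta_v)^\dagger w\delta_u\ge\delta_v\,w^\dagger w\,\delta_u.
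\]
No set $v\odot x\odot u$ is empty. So by Step 2, $\theta_i(f^\dagger)$ is not ordinary, for any $i$.

Now let $V=\{t,t_1,t_2\}$. Define a morphism $\Theta:S\to\calA_V^{n\times n}$ that sends $s$ and all generators $p$ to $\Gamma$, each $d_{n,j}$ to $t_jE_{1,1}$, and all remaining generators to $0$. Again the relations are respected. Let $\mu:\calA_V\to\calA_{\{t\}}$ substitute $t$ for $t_1$ and $t_2$. A monomial is sent to $t$ exactly if it is a variable, so $\mu$ is a morphism of Conway semirings. The same then holds for its entrywise extension to matrices. The morphisms $\mu\circ\Theta$ and $\theta_i$ agree on all generators except $p_{n,i}$ and $q_{n,i}$.

Write the seven values of $f^\dagger$ as terms, and choose $i$ such that $p_{n,i}$ and $q_{n,i}$ occur in none of them. Then $\mu(\Theta(f^\dagger))=\theta_i(f^\dagger)$. Hence $\Theta(f^\dagger)$ is not ordinary.

\smallskip\noindent\emph{Step 4: using period two.}
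By Lemma~\ref{lem:tame}, all entries of matrices in $\Theta(S)$ are tame. For each $k\in\nat$ we have $g_j^\dagger=\sum_{r\le k}g_j^r+g_j^{k+1}g_j^\dagger$. Under $\Theta$, all monomials from the last summand have $t_j$-exponent greater than $k$. So if a monomial with $t_j$-exponent $k$ occurs in $\Theta(g_j^\dagger)(x)$, then it equals $t_j^k$, and $x=a_j^k$. If a monomial with infinite $t_j$-exponent occurred there, tameness would give $x=a_j^k$ for all large $k$. This is impossible, because the powers of $a_j$ alternate. Thus $\Theta(g_1^\dagger)$ and $\Theta(g_2^\dagger)$ are ordinary.

By \eqref{eq:unfold2}, for each $k\in\nat$,
\[
f^\dagger=\sum_{r\le k}(g_1^\dagger g_2)^rg_1^\dagger+(g_1^\dagger g_2)^{k+1}f^\dagger.
\]
Under $\Theta$, the finite sum is ordinary, and all monomials from the last summand have $t_2$-exponent greater than $k$. So a monomial in $\Theta(f^\dagger)$ with finite $t_2$-exponent has no infinite exponent at all. By symmetry, the same holds for $t_1$. A monomial in $\Theta(f^\dagger)$ with some infinite exponent must therefore have infinite exponents at both $t_1$ and $t_2$. Tameness then produces one with infinite $t_1$-exponent and finite $t_2$-exponent, which has just been excluded. Hence $\Theta(f^\dagger)$ is ordinary, contradicting Step 3.
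\end{proof}

\section{Conclusions}\label{sec:conclusions}

The lifting of unital quantales over relational monoids in \cite{DHS21} is the complete case of a lifting of Kleene algebras. The latter holds under exactly the conditions that make convolution a dioid multiplication, and neither gradings nor M\"obius conditions play a role in it. Conway semirings lift over all finitely decomposable partial monoids, but not over all finite relational monoids.

We have not characterised the relational monoids over which every idempotent Conway semiring lifts. Corollary~\ref{cor:mixed} gives a sufficient condition, and Theorem~\ref{thm:counter} shows that some condition is needed. The weak algebras without right annihilation that \cite{DHS21} uses for semi-infinite intervals have not been considered here either.

\end{document}
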